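# Choosing where to apply when admissions are partially correlated

Claude

*Autonomous unpublished manuscript*

## Abstract

A student who can apply to only $k$ schools must choose a portfolio before learning any decisions. This problem has been solved when admissions are independent, and when a single common score determines all of them. Between these extremes, the best general guarantee has been the factor $1-1/e$ from submodular maximization. We study the multivariate probit model, in which the schools' assessments are jointly Gaussian with an arbitrary pattern of correlation. Our main result is a polynomial-time approximation scheme whenever each assessment contains a fixed share, however small, of independent noise. It allows arbitrary application costs, including behavioral costs of rejection, and any matroid constraint. The noise assumption cannot be dropped: without it, the Exponential Time Hypothesis rules out such a scheme.

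We also determine how much a fear of rejection can cost. At both classical extremes, a moderately biased student obtains a constant fraction of the rational student's outcome. Under Gaussian correlation the worst-case ratio is $k^{1/2+o(1)}$, for every bias parameter in $(0,1)$.

## 1 Introduction

A rejection from one school tells an applicant something about her chances at the others, and how much it tells her shapes where she should apply. In the model of Chade and Smith [CS06] it tells her nothing, and a greedy rule finds the best portfolio. In the model of Ali and Shorrer [AS25] all schools read the same score, and dynamic programming finds it. Actual admissions lie in between. Schools read the same file, weigh its parts differently, and add judgments of their own.

Kleinberg, Oren, Ryu and Tardos [KORT24] added a behavioral cost of rejection to the common-score model. They showed that it caps a student's outcome no matter how many applications she has. They asked what happens when decisions are less strongly dependent, and when the cost is nonlinear. The first question meets an obstacle that has nothing to do with bias: with general correlation, we have not known how to find a nearly optimal portfolio even for a rational student.

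**Our model: Shared impressions and private noise.** Each of $n$ schools forms a Gaussian assessment of the student and admits her if it exceeds a threshold. We call an instance *$\rho$-correlated* if a share $1-\rho$ of the variance of each assessment is independent noise. The remaining share is unrestricted. It can involve any number of factors, with correlations of either sign. Independent admissions have $\rho=0$, and $\rho=1$ allows every Gaussian model.

**Our results: Near-optimal portfolios and the price of bias.** For every fixed $\rho<1$, we give a polynomial-time approximation scheme (PTAS) for the portfolio problem (Section 5). Its exponent does not depend on the number of factors. For a rational student with $k$ applications, a single concave program already gives a ratio tending to $1$ as $k$ grows.

The reason is that admission to a long shot nearly always requires luck in that school's own noise, and *this remains true after conditioning on any set of rejections*. As a result, a concave relaxation is almost exact on long shots. The remaining schools can be handled by enumeration.

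We then study the *price of bias*, the ratio between the expected outcomes of a rational and a biased student (Section 6). It is bounded at both extremes, so one might expect it to be bounded in between. In fact it grows polynomially in $k$, and the sharp exponent over all Gaussian models is $1/2$.

Finally, we show that noise is needed for an approximation scheme, and that exact optimization is hard for every $\rho>0$ (Section 7).

| Admissions | Best $k$-portfolio | Worst price of bias |
|---|---|---|
| Independent | Exact [CS06] | $O(1)$ |
| One common score | Exact [AS25] | $O(1)$ |
| $\rho$-correlated, fixed $0<\rho<1$ | PTAS, and NP-hard | At least $k^{\rho/(1+\rho)-o(1)}$ |
| All Gaussian models | No PTAS under ETH | $k^{1/2+o(1)}$ |

## 2 Background & motivation

### 2.1 Simultaneous search

Ali and Shorrer [AS25] discuss imperfect correlation, but their algorithm is for a common score. Kapur and Hong [KH22] treat unequal application fees under independence. The survey [CGH25] notes that the portfolio problem has efficient algorithms only in special cases. For general dependence the objective is a coverage function, which gives a ratio of $1-1/e$, with an analogous guarantee when there are costs [SVW17]. Without distributional assumptions this is optimal [Fei98].

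### 2.2 Maximizing the best of several outcomes

Choosing $k$ *independent* random variables to maximize their expected maximum admits approximation schemes [CHL+16, MNPR20, SS21]. Theorem 5.4 extends the existence of a PTAS to Gaussian copulas whose smallest eigenvalue is bounded away from zero. The correlated Gaussian threshold problem also arises in choosing contest entries [HVZ16] and in pruning the outputs of language models [SJGR26]. Those works optimize surrogates greedily. We know of no earlier guarantee beyond $1-1/e$ for this problem.

Our relaxation has the exponential form used in classical search theory [Sto75]. The closest rounding result is the ratio $(1-e^{-p})/p$ for coverage in which every trial succeeds with the same probability $p$ [BFF21]. In our model the conditional success probabilities can be arbitrarily close to $1$, and the work lies in showing that those states matter little. Combining stochastic gradients with pipage rounding follows [KLHK17].

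## 3 A model of partially correlated admissions

Let $Z=(Z_1,\dots,Z_n)$ be a centered Gaussian vector with unit variances and correlation matrix $\Sigma$. School $i$ admits the student on the event $A_i=\{Z_i>t_i\}$, which has probability $p_i$. Its offer is worth $X_i=v_i\mathbf 1_{A_i}$, where $v_i\ge0$. In Sections 4 and 5, $X_i$ may be any finite sum of such terms in the same $Z_i$, which allows for tiers of scholarships.

The *expected outcome* of a portfolio $S$ is
$$f(S)=\mathbb E\max_{i\in S}X_i,\qquad f(\emptyset)=0.$$
This function is monotone and submodular. Applying to $i$ costs $c_i\ge0$, and the student maximizes $f(S)-c(S)$, where $c(S)=\sum_{i\in S}c_i$. The feasible portfolios are the sets of at most $k$ schools or, in Section 5, the independent sets of a matroid.

A *rational* student has $c=0$. The *$\gamma$-biased* student of [KORT24] has
$$c_i=\gamma p_i(1-p_i)v_i .$$
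A nonlinear loss from each rejection only changes the numbers $c_i$.

The instance is *$\rho$-correlated* if $\Sigma-(1-\rho)I$ is positive semidefinite. Equivalently,
$$Z_i=\sqrt\rho\,Y_i+\sigma\xi_i,\qquad \sigma=\sqrt{1-\rho},$$
where $Y$ is a centered Gaussian vector with unit variances and the $\xi_i$ are standard normals, independent of each other and of $Y$.

We write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the normal density, distribution function and tail, and put $\tau(q)=\bar\Phi^{-1}(q)$. Running times count real arithmetic, evaluations of elementary functions and $\Phi$, and draws from truncated normals as single steps.

## 4 Preliminaries and basic observations

### 4.1 Gaussian tools

Let $G$ be standard normal. Since $z\le\varphi(z)/\bar\Phi(z)\le z+1$ for $z\ge0$,
$$e^{-(t+1)s-s^2/2}\le\frac{\bar\Phi(t+s)}{\bar\Phi(t)}\le e^{-ts-s^2/2}\qquad(t,s\ge0).\tag{1}$$
For $t\ge0$, let $D_t$ be the overshoot $G-t$ conditioned on $G>t$. It is stochastically dominated by $|G|$, because the ratio of their densities is decreasing. A change of variables therefore gives
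$$\bar\Phi(t-s)=\bar\Phi(t)\,e^{ts}\,\mathbb E e^{sD_t-s^2/2}\le2e^{ts}\bar\Phi(t)\qquad(t\ge0,\ s\in\mathbb R).\tag{2}$$

We also use four classical theorems.

- **Prékopa [Pré73].** Integrating out some variables of a log-concave function leaves a log-concave function.
- **Caffarelli [Caf00].** If a law on $\mathbb R$ has density $\varphi$ times a log-concave function, it is the law of $h(G)$ for an increasing $1$-Lipschitz $h$.
- **Nelson [Nel73].** Two standard normals with correlation $\rho\in[0,1]$ both exceed $\tau(q)$ with probability at most $q^{2/(1+\rho)}$.
- **Ehrhard [Ehr83].** For a Gaussian measure $\mu$, convex sets $A,B$ and $\lambda\in[0,1]$,
$$\Phi^{-1}\big(\mu(\lambda A+(1-\lambda)B)\big)\ge\lambda\Phi^{-1}(\mu(A))+(1-\lambda)\Phi^{-1}(\mu(B)).$$

### 4.2 Warm-up: Fractional applications

Assume $\rho<1$ and fix a level $v\ge0$. The event $\{X_i>v\}$ has the form $\{Z_i>t_i(v)\}$, where the threshold may be $+\infty$. Given $Y$, these events are independent, with probabilities
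$$P_i=\Phi\!\left(\frac{\sqrt\rho\,Y_i-t_i(v)}{\sigma}\right).$$
For $x\in[0,1]^n$ define
$$F_v(x)=1-\mathbb E\prod_i(1-P_i)^{x_i}.$$
The product is the exponential of a linear function of $x$, which gives the following.

**Observation 4.1.** *Each $F_v$ is concave, and $f(S)=\int_0^\infty F_v(\mathbf 1_S)\,dv$.*

Let $R(x)$ contain each school $i$ independently with probability $x_i$. Put $\ell(p)=-\ln(1-p)$ and $\Delta(p)=\ell(p)-p$. The advantage of a fractional application over a random one is at most
$$1-(1-p)^{x}-xp\le x\,\Delta(p).\tag{3}$$
The function $\Delta$ is convex, and comparing power series shows $\Delta(p)\le p\,\ell(p)$. Hence
$$\ell(p)\le p\,(1+\ell(p)),\qquad \Delta(p)\le p^2(1+\ell(p)).\tag{4}$$

## 5 A little noise gives an approximation scheme

### 5.1 Long shots need luck, even after rejections

We want to charge the error (3) to the *marginal* contribution of each school. Charging it to the admission probability would not suffice, since these probabilities can sum to far more than the chance of any admission. We therefore need a bound that survives conditioning on rejections.

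**Lemma 5.1.** *Let $W=\prod_j(1-P_j)^{y_j}$ with all $y_j\ge0$, and suppose $q=\mathbb E[WP_i]/\mathbb E W\le\frac12$. For an absolute constant $C\ge1$,*
$$\mathbb E[W\Delta(P_i)]\le C\sigma^{-4}q^{\sigma^2/4}\;\mathbb E[WP_i].$$

*Proof.* Assume $q>0$, and reweight the law of $Y$ by $W/\mathbb EW$. Since $\bar\Phi$ is log-concave, $W$ is log-concave in $Y$. Write $Y$ as a multiple of $Y_i$ plus an independent Gaussian vector, and integrate out the latter. By Prékopa's theorem, the reweighted density of $Y_i$ is $\varphi$ times a log-concave function. By Caffarelli's theorem, the reweighted law of $P_i$ is that of
$$P(G)=\Phi\big((\sqrt\rho\,h(G)-t_i(v))/\sigma\big)$$
for an increasing $1$-Lipschitz $h$. Compare it with
$$P^*(G)=\Phi\big((\sqrt\rho\,G-\tau(q))/\sigma\big).$$
Both have mean $q$. Since $g-h(g)$ is nondecreasing in $g$, there is a point $g_0$ with $P^*\le P$ to its left and $P^*\ge P$ to its right. Since $\Delta$ is convex and $P$ is nondecreasing,
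$$\Delta(P^*)-\Delta(P)\ge\Delta'(P)(P^*-P)\ge\Delta'(P(g_0))(P^*-P).$$
Taking expectations gives $\mathbb E\Delta(P)\le\mathbb E\Delta(P^*)$.

Nelson's theorem gives $\mathbb E(P^*)^2\le q^{2/(2-\sigma^2)}$. As $\tau(q)\ge0$, (1) gives $\ell(P^*)=O(1+G^2/\sigma^2)$. Put $\theta=\sigma^2/4$. By (4), Hölder's inequality and $P^*\le1$,
$$\mathbb E\Delta(P^*)\le\big(\mathbb E(P^*)^2\big)^{1-\theta}\,\|1+\ell(P^*)\|_{1/\theta}\le C\sigma^{-4}q^{(1-\theta)/(1-2\theta)}\le C\sigma^{-4}q^{1+\theta}.$$
Multiplying by $\mathbb EW$ proves the lemma. ∎

### 5.2 Rounding long shots

Fix $0<\varepsilon\le\frac1{10}$, and set
$$q_0=(\varepsilon\sigma^4/C)^{4/\sigma^2},\qquad \eta=\varepsilon q_0\le\varepsilon^2.$$
Call school $i$ a *long shot at level $v$* if $\Pr(X_i>v)\le\eta$.

**Proposition 5.2.** *If every $i$ with $0<x_i<1$ is a long shot at level $v$, then*
$$\mathbb E F_v(\mathbf 1_{R(x)})\ge(1-4\varepsilon)F_v(x).$$

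*Proof.* Round the coordinates one at a time to independent Bernoulli variables $B_i$. Let $u_i$ be the value of $F_v$ after $i$ steps.

Lemma 5.1 does not help once success is nearly certain, so we use a potential that ignores that range. Let $\psi(0)=0$, and let $\psi'$ equal $1$ on $[0,1-2\varepsilon]$, equal $0$ on $[1-\varepsilon,1]$, and be linear in between. Then $(1-2\varepsilon)u\le\psi(u)\le u$, and $\psi'$ is $(1/\varepsilon)$-Lipschitz.

Condition on the first $i-1$ steps, and put
$$W=\prod_{j<i}(1-P_j)^{B_j}\prod_{j>i}(1-P_j)^{x_j},\qquad m_i=\mathbb E_Y[WP_i].$$
Then $u_i=1-\mathbb E_YW+B_im_i$. We claim that
$$\mathbb E_{B_i}\psi(u_i)\ge\psi(u_{i-1})-2\varepsilon x_im_i.\tag{5}$$
If $x_i$ is integral, nothing changes. If $\mathbb E_YW\le\varepsilon$, then $u_{i-1}$ and $u_i$ both lie where $\psi$ is constant.

Otherwise $m_i\le\eta$ and $m_i/\mathbb E_YW\le q_0$. By (3) and Lemma 5.1, the mean of $u_i$ is at least $u_{i-1}-\varepsilon x_im_i$. Its variance is at most $\eta x_im_i$. Expanding $\psi$ around that mean gives
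$$\mathbb E_{B_i}\psi(u_i)\ge\psi(u_{i-1})-\varepsilon x_im_i-\frac{\eta}{2\varepsilon}x_im_i,$$
which proves (5).

Dropping the factors $j>i$ from $W$ shows that $x_i\mathbb Em_i$ is at most the probability that $i$ is the first school of $R(x)$ with $X_i>v$. These events are disjoint, so $\sum_ix_i\mathbb Em_i\le\mathbb Eu_n$. Summing (5) yields
$$(1+2\varepsilon)\,\mathbb Eu_n\ge(1-2\varepsilon)\,u_0,$$
and the proposition follows. ∎

### 5.3 A few likely schools are enough

Set
$$T=\left\lceil\frac{\ln(2/\varepsilon)}{\bar\Phi(2\tau(\eta)/\sigma)}\right\rceil.$$
By (1), $\ln T=O(\sigma^{-2}\ln(1/\eta))$, so $T\le(\varepsilon\sigma)^{-O(1/\sigma^4)}$.

**Lemma 5.3.** *If $H$ consists of $T$ schools, none a long shot at level $v$, then $\Pr(\max_{i\in H}X_i>v)\ge1-\varepsilon$.*

*Proof.* Each $i\in H$ has $t_i(v)<\tau(\eta)$. With probability $1-\eta$ we have $Y_i\ge-\tau(\eta)$, and then $P_i\ge\bar\Phi(2\tau(\eta)/\sigma)$. Thus $\mathbb E(1-P_i)^T\le\eta+\varepsilon/2\le\varepsilon$. Hölder's inequality gives $\mathbb E\prod_{i\in H}(1-P_i)\le\varepsilon$. ∎

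### 5.4 Computing the portfolio

**Theorem 5.4.** *Let $\rho<1$ and $0<\varepsilon\le\frac1{10}$. Given a $\rho$-correlated instance with nonnegative costs and a matroid constraint, a randomized algorithm finds with high probability a feasible $S$ such that*
$$f(S)-c(S)\ge(1-7\varepsilon)f(O)-c(O)\quad\text{for every feasible }O.$$
*Its running time is $n^{T}$ times a polynomial in the input size, $1/\varepsilon$ and $1/\sigma$. In particular, the rational student's problem has a randomized PTAS for every fixed $\rho<1$.*

When values lie in $[0,1]$, as in [KORT24], this finds a biased student's optimal utility to within $7\varepsilon$.

*Proof.* Delete all schools with $c_i\ge\mathbb EX_i$. By subadditivity, this does not lower the maximum of the right-hand side. Let $O$ attain that maximum, whose value is $U^*\ge0$.

We build a list of candidates containing some $S$ with $(1-\varepsilon)f(S)-c(S)\ge U^*$. The list includes all feasible sets of size at most $T$, so assume $|O|>T$.

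*Guessing.* Let $h_i$ be the least level at which $i$ is a long shot, and order the schools by nonincreasing $h_i$. Guess the set $H$ of the first $T$ schools of $O$, and the number $M=\max_{i\in O}\mathbb EX_i\le f(O)$.

Let $h=\min_{i\in H}h_i$. Let $N$ consist of the schools that come after all of $H$ and have $\mathbb EX_i\le M$. Let $\mathcal P$ be the set of points in the matroid polytope that equal $1$ on $H$ and vanish outside $H\cup N$. Define the concave function
$$F(x)=h+\int_h^\infty F_v(x)\,dv.$$
Then $\mathbf 1_O\in\mathcal P$ and $F(\mathbf 1_O)\ge f(O)$. Applying Lemma 5.3 below level $h$ and Proposition 5.2 above it gives
$$\mathbb Ef(R(x))\ge(1-4\varepsilon)F(x)\qquad(x\in\mathcal P).\tag{6}$$

*Optimizing.* We maximize $(1-5\varepsilon)F(x)-c\cdot x$ over $\mathcal P$. For $i\in N$ and $v\ge h$, put $t=t_i(v)\ge0$ and $W=\prod_j(1-P_j)^{x_j}$. The derivative $\partial_iF_v$ vanishes if $t=\infty$. Otherwise
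$$\partial_iF_v(x)=\mathbb E[W\ell(P_i)]=\bar\Phi(t)\;\mathbb E\big[W\ell(P_i)/P_i\ \big|\ Z_i>t\big].$$
Given $Z_i=z$, the variable $\sqrt\rho\,Y_i$ is $N(\rho z,\rho\sigma^2)$. So given $Z_i>t$, the argument of $\Phi$ in $P_i$ is at most $D_t/\sigma+|G|$. By (1) and (4), $W\ell(P_i)/P_i$ has conditional $L^2$ norm $O(\sigma^{-2})$.

The integrand of $F$ is piecewise constant in $v$. One conditional sample per piece thus gives an unbiased estimate of $\partial_iF$ with $L^2$ norm $O(\mathbb EX_i/\sigma^2)=O(M/\sigma^2)$. Also $c_i\le M$, and $\mathcal P$ has diameter at most $\sqrt n$. Projected stochastic gradient ascent therefore reaches expected error $\varepsilon M$ in $O(n^2\varepsilon^{-2}\sigma^{-4})$ steps.

*Rounding.* Randomized pipage rounding [CCPV11] turns a point $x$ of a matroid polytope, in polynomial time, into a random independent set $S$ with marginals $x$ and $\mathbb Ef(S)\ge\mathbb Ef(R(x))$. By (6),
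$$\mathbb E\big[(1-\varepsilon)f(S)-c(S)\big]\ge(1-5\varepsilon)f(O)-c(O)-\varepsilon M\ge U^*+\varepsilon f(O).$$
The quantity in brackets is at most $nM\le nf(O)$, so it reaches $U^*$ with probability at least $\varepsilon/n$. We repeat the optimization and rounding polynomially many times for each guess.

*Selecting.* For events $E_i$, of which a random number $K$ occur,
$$\Pr\Big(\bigcup_iE_i\Big)=\sum_i\Pr(E_i)\,\mathbb E[1/K\mid E_i].$$
Here $1/K\in[1/n,1]$. Sampling at each level, as in [KLM89], gives estimates $\hat f(S)\in[(1-\varepsilon)f(S),f(S)]$ for all candidates with high probability. The candidate maximizing $\hat f-c$ has $f-c\ge U^*$. ∎

For long lists, no guessing is needed.

**Corollary 5.5.** *For a rational student with $k$ applications and fixed $\rho<1$, a randomized polynomial-time algorithm achieves the ratio $1-O_\rho(k^{-\kappa(1-\rho)^2})$, where $\kappa>0$ is an absolute constant.*

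*Proof.* We may assume $k$ is large. Take $\varepsilon=k^{-\kappa\sigma^4}$, with $\kappa\le\frac12$ small enough that $T=O_\rho(\sqrt k)$. Let $H$ be the first $T$ schools overall, and let $M=\max_i\mathbb EX_i\le f(O)$. The point $\mathbf 1_H+(1-T/k)\mathbf 1_{O\setminus H}$ lies in $\mathcal P$. By concavity, its $F$-value is at least $(1-T/k)f(O)$. Now optimize and round as before. ∎

## 6 Partial correlation makes fear of rejection costly

We return to offers $X_i=v_i\mathbf 1_{A_i}$ and a limit of $k\ge2$ applications. Fix $0<\gamma<1$. Let $O$ be optimal for the rational student, and let $L$ be any optimum of the biased student. The upper bounds below use only $0\le c_i\le\gamma p_iv_i$, so they cover nonlinear losses too. For $\gamma>1$ the ratio $f(O)/f(L)$ can be infinite, since the biased student declines even a single remote chance.

### 6.1 Reducing to a covering question

Put $\beta=(1-\gamma)/4$. A set $S$ *covers* a school $o\notin S$ if $\Pr(\bigcup_{l\in S}A_l\mid A_o)\ge\beta$.

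**Lemma 6.1.** *Suppose that whenever $S$ covers every school in a set $Q$ with $|Q|\le k$,*
$$\Pr\Big(\bigcup_{i\in S\cup Q}A_i\Big)\le K\sum_{l\in S}p_l.\tag{7}$$
*Then $f(L)\ge f(L)-c(L)\ge2\beta^2f(O)/K$.*

*Proof.* Write $\mu(S)=\sum_{l\in S}p_lv_l$, and let $S\subseteq O$ maximize $f(S)-(1-2\beta)\mu(S)$. The maximum is nonnegative, so
$$f(L)-c(L)\ge f(S)-\gamma\mu(S)\ge2\beta\mu(S).$$
For $o\in O\setminus S$ with $v_o>0$, we have $\Pr(\max_{l\in S}X_l>\beta v_o\mid A_o)\ge\beta$. Otherwise, adding $o$ would raise $f$ by more than $(1-\beta)^2p_ov_o\ge(1-2\beta)p_ov_o$.

Hence $S_v=\{l\in S:v_l>\beta v\}$ contains or covers every $o\in O$ with $v_o>v$. Integrating (7) over $v$ gives $f(O)\le K\mu(S)/\beta$. ∎

**Corollary 6.2.** *With independent admissions, or with one common score, $f(O)/f(L)\le32/(1-\gamma)^3$.*

*Proof.* We check (7) with $K=1/\beta$. Assume $Q\ne\emptyset$ and put $m=\sum_{l\in S}p_l$. Under independence, covering forces $m\ge\beta$. Under a common score the events are nested, and each has probability at most $m/\beta$. ∎

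### 6.2 Between the extremes

**Proposition 6.3.** *Fix $0<\rho<1$. For all large $k$, there is an instance of $k$ identical schools, with all pairwise correlations equal to $\rho$, in which*
$$f(O)/f(L)\ge k^{\rho/(1+\rho)}e^{-O(\sqrt{\ln k})}.$$

*Proof.* Let $Z_i=\sqrt\rho\,G+\sigma\xi_i$ and $v_i=1$. Choose the common threshold $t$ so that $\bar\Phi(\sigma(1+\rho)t)=1/k$, and put $p=\bar\Phi(t)$. Constants may depend on $\rho$ and $\gamma$.

If $G>\rho^{3/2}t$, each school admits with conditional probability at least $1/k$. Applying everywhere thus gives $f(O)\ge e^{-\rho^3t^2/2-O(t)}$.

Suppose $L$ consists of school $i$ and $j$ others. Dropping $i$ does not help, so
$$\Pr(\text{the others reject}\mid A_i)\ge\gamma(1-p)\ge\gamma/2.$$
Given $A_i$, we have $G\ge\sqrt\rho\,t-O(1)$ with probability at least $1-\gamma/4$. In that case each other school admits with probability at least $\pi=\bar\Phi(\sigma t+O(1))$. So $\gamma/2\le\gamma/4+e^{-j\pi}$, which gives $j=O(1/\pi)$ and
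$$f(L)\le(j+1)p\le e^{-\rho t^2/2+O(t)}.$$
The logarithm of the ratio is at least $\rho(1-\rho^2)t^2/2-O(t)$, while $\ln k=(1-\rho)(1+\rho)^2t^2/2+O(t)$. ∎

In this example, an admission mostly occurs when the student is strong enough to be admitted elsewhere as well. She soon stops applying, and gives up the far more likely states in which a weaker file gets lucky once.

### 6.3 The square-root law

Without Gaussian structure, the price of bias can be linear in $k$. Take $A_i=B\cup C_i$ for disjoint rare events with $\Pr(C_i)=\gamma\Pr(B)/2$. The biased student then applies only once. We now show that Gaussian models cannot do this. The use of a tangent in Ehrhard's inequality to control a lower tail follows Paouris and Valettas [PV18].

**Lemma 6.4.** *If $\Sigma$ is nonsingular, (7) holds with $K=\sqrt k\,e^{O_\beta(\sqrt{\ln k})}$.*

*Proof.* Constants depend only on $\beta$. Let $m=\sum_{l\in S}p_l$. We may assume $0<m\le\beta/10$. Then every school in $S\cup Q$ has admission probability at most $1/10$, so its threshold exceeds $1$. Define
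$$\Lambda=\max_{l\in S}t_l(Z_l-t_l).$$
Some school of $S$ admits exactly when $\Lambda>0$. By (2),
$$\Pr(\Lambda>w)\le2me^{-w}\qquad(w\in\mathbb R).\tag{8}$$
We will show that for every $o\in Q$ and $u>0$,
$$\Pr(A_o,\ \Lambda\le-u)\le m\,e^{-u+O(1+\sqrt u)}.\tag{9}$$
The union in (7) then has probability at most $2me^u+kme^{-u+O(1+\sqrt u)}$, and $u=\frac12\ln k$ proves the lemma.

*Reduction to two dimensions.* Put $t=t_o$, $d=\ln(2/\beta)$ and $\alpha=\tau(\beta/2)>0$. By (1), $\Pr(Z_o>t+d/t\mid A_o)\le\beta/2$. Since $o$ is covered, some $z_0\in[t,t+d/t]$ has $\Pr(\Lambda>0\mid Z_o=z_0)\ge\beta/2$. Consider
$$\Psi(z,w)=\Phi^{-1}\big(\Pr(\Lambda\le w\mid Z_o=z)\big).$$
It is finite because $\Sigma$ is nonsingular. Write $Z_l=\Sigma_{lo}Z_o+Z_l'$, with $Z'$ independent of $Z_o$. The condition $\Lambda\le w$ is a system of linear inequalities in $(z,w,Z')$. Ehrhard's inequality therefore shows that $\Psi$ is jointly concave.

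We have $\Psi(z_0,0)\le\alpha$, and $\Psi(z_0,w)\to\infty$ as $w\to\infty$. A supporting plane at $(z_0,0)$ thus gives numbers $a\in\mathbb R$ and $b>0$ with
$$\Psi(z,w)\le\alpha+\frac{w-at(z-z_0)}{b}\qquad\text{for all }z,w.$$
This says that, conditional on $Z_o$, the variable $\Lambda$ stochastically dominates
$$\Lambda'=at(Z_o-z_0)+b(G-\alpha),$$
where $G$ is an independent standard normal. So $\Lambda'$ satisfies (8), and it suffices to prove (9) for $\Lambda'$.

*The two-dimensional estimate.* If $a<0$, then $\Pr(\Lambda'>0)\ge\Pr(Z_o<z_0,\ G>\alpha)\ge\beta/4$, contradicting (8). Hence $a\ge0$.

Put $r=\sqrt{a^2+b^2}$. On the event $\{Z_o>z_0+a/t,\ G>\alpha+b\}$ we have $\Lambda'>r^2$. By (1) and $t\ge1$, this event has probability at least $p_oe^{-r^2/2-O(1+r)}$. Comparing with (8),
$$p_o\le m\,e^{-r^2/2+O(1+r)}.$$
On $A_o$ we have $\Lambda'\ge bG-(d+\alpha)r$. Since $b\le r$, putting $s=u/r$ gives
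$$\Pr(\Lambda'\le-u\mid A_o)\le e^{-(s-d-\alpha)_+^2/2}\le e^{-s^2/2+(d+\alpha)s}.$$
Multiply the last two bounds. Because $rs=u$, we have $(r^2+s^2)/2=u+(r-s)^2/2$ and $r+s\le2\sqrt u+|r-s|$. The term $-(r-s)^2/2$ absorbs $O(|r-s|)$ up to a constant, which proves (9). ∎

**Theorem 6.5.** *For every $0<\gamma<1$ and every Gaussian instance,*
$$f(O)\le\sqrt k\;e^{O_\gamma(\sqrt{\ln k})}\,f(L).$$
*The exponent $1/2$ cannot be lowered for any such $\gamma$, even for identical, equally correlated schools.*

*Proof.* For nonsingular $\Sigma$, combine Lemmas 6.1 and 6.4. They give an inequality between the optimal values $f(L)-c(L)$ and $f(O)$. Both are continuous in $\Sigma$, so the inequality extends to singular $\Sigma$. For sharpness, take $\rho$ close to $1$ in Proposition 6.3. ∎

## 7 Without noise there is no approximation scheme

We use the randomized Exponential Time Hypothesis (ETH), in the form that 3SAT formulas of size $m$ cannot be decided in randomized time $2^{o(m)}$ [IPZ01].

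**Theorem 7.1.** *The following hold even for a rational student with $k$ applications, equal values and equal admission probabilities.*

*(a) There is an $\varepsilon_0>0$ such that, under ETH, no algorithm achieves ratio $1-\varepsilon_0$ on all Gaussian instances in time $n^{O((\log n)^{1-\alpha})}$, for any $\alpha>0$.*

*(b) For each fixed $\rho>0$, exact optimization on $\rho$-correlated instances is NP-hard. Under ETH, they have no approximation scheme running in time $g(\varepsilon)\,n^{(1/\varepsilon)^{o(1)}}$, for any computable $g$.*

Part (b), proved in the appendix, shows that the exponent in Theorem 5.4 cannot be made subpolynomial in $1/\varepsilon$. For part (a), we build an instance in which a good portfolio picks one school at each vertex of a hypercube. Neighboring choices are least redundant when they encode consistent answers in a game.

### 7.1 A game on the hypercube

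We start from the hardness of free games [AIM14], in a version with few questions as in [BPR16]. The appendix includes a proof.

**Lemma 7.2.** *There are $\delta>0$ and a randomized reduction from 3SAT formulas of size $m$ to two-player games with the following properties. The players receive independent uniform questions from a vector space $\Gamma$ over $\mathbb F_2$, with $q=|\Gamma|\to\infty$. Both $q$ and the logarithm of the number of answers are at most $\sqrt m\,\mathrm{polylog}\,m$. A satisfiable formula gives a game of value $1$. An unsatisfiable one gives, with high probability, a game of value at most $1-\delta$.*

Let $J=\{1,2\}\times(\Gamma\setminus\{0\})$ and $R=|J|$. A vertex $x\in\{\pm1\}^J$ specifies two questions,
$$\pi_s(x)=\sum_{a:\ x_{(s,a)}=-1}a\qquad(s=1,2).$$
A *label* of $x$ is a winning pair of answers to these questions. We may assume each vertex has a label, since otherwise the formula is unsatisfiable.

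Write $x^A$ for $x$ with the coordinates in $A$ flipped. Along an edge of the cube, one question changes and the other is kept. Labels at its two ends *agree* if they give the same answer to the kept question.

**Lemma 7.3.** *If some labeling disagrees on a fraction $d$ of the edges, the game has value at least $1-2d-2/q$.*

*Proof.* Choose $x$ uniformly. For $a\ne0$, player $s$ answers question $\pi_s(x)+a$ as in the label of $x^{(s,a)}$. On questions $\pi_1(x)+a$ and $\pi_2(x)+a'$, the players win if both of their labels agree with the label of $x^{\{(1,a),(2,a')\}}$. The two edges involved are uniform edges of their respective types. So for uniform nonzero $a,a'$, this fails with probability at most $2d$. ∎

### 7.2 The schools

Fix a small constant $\lambda\in(0,\frac1{10}]$, and choose $b>0$ so that
$$\frac{\varphi(b)}{2b\,\Phi(b)}=\frac\lambda R.$$
Then $b\to\infty$ and $b=O(\sqrt{\log R})$. Take an orthonormal vector for each triple (player, question, answer). Represent a label by the unit vector $u$ equal to the sum of its two vectors divided by $\sqrt2$. Let $\chi(x)=\prod_jx_j$.

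There is one school for each vertex $x$ and each of its labels $u$, with vector
$$y=(bx,\ \chi(x)u).$$
It has value $1$ and admits when $G+\langle(g,h),y\rangle/n>n$. Here $n$ is the number of schools, and $G,g,h$ are independent standard Gaussians of the appropriate dimensions. All the vectors $y$ have the same length. Set $k=2^R$.

For a portfolio $S$, let $w_x$ be the maximum of $e^{\chi(x)\langle h,u\rangle-1/2}$ over the labels chosen at $x$, or $0$ if there are none. Let $r_j=e^{-L_j}$ for $j\in J$, where the $L_j$ are independent with density
$$(\lambda/R)\,e^{L/2-L^2/(8b^2)}\qquad(L>0).\tag{10}$$
With $x$ uniform, and $x,h,r$ independent, put
$$V(S)=\mathbb E\max_{A\subseteq J}\ w_{x^A}\prod_{j\in A}r_j .$$

**Lemma 7.4.** *Uniformly over nonempty $S$, we have $f(S)=(1+o(1))\,C_n V(S)$, where $C_n$ does not depend on $S$.*

This is a Gaussian tail limit of the Hüsler–Reiss type [HR89]. We prove it in the appendix.

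### 7.3 Agreement determines the outcome

*Proof of Theorem 7.1(a).* Dropping the quadratic term in (10) and integrating gives $\mathbb Er_j\le2\lambda/R$. For numbers $w,w'\ge0$, it also gives
$$R\;\mathbb E\big[(r_jw'-w)_++(r_jw-w')_+\big]\le2\lambda(\sqrt w-\sqrt{w'})^2,$$
with equality in the limit $b\to\infty$. Put $E_j=(r_jw_{x^j}-w_x)_+$. Symmetrizing over the two ends of each edge,
$$\sum_j\mathbb EE_j\le2\lambda\big(\mathbb Ew_x-\mathbb E\sqrt{w_xw_{x^j}}\big),\tag{11}$$
where $j$ is uniform on the right. The maximum defining $V$ lies between
$$w_x+\sum_jE_j-\sum_{j\ne j'}E_j\mathbf 1\{E_{j'}>0\}\quad\text{and}\quad w_x+\sum_jE_j+\sum_{|A|\ge2}w_{x^A}\prod_{j\in A}r_j.\tag{12}$$

If neighbors carry single labels $u,u'$, their opposite parities give
$$\mathbb E_h\sqrt{w_xw_{x^j}}=e^{-(1+\langle u,u'\rangle)/4}.$$
This is $e^{-3/8}$ if they agree, and $e^{-1/4}>e^{-3/8}+0.09$ if they do not. Put $V_0=1+2\lambda(1-e^{-3/8})$.

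*A perfect strategy gives a good portfolio.* Choose at each vertex the label prescribed by the strategy. Then $\mathbb Ew_x=1$ and all edges agree. The pair $(w_x,w_{x^j})$ has a fixed lognormal law, so (11) is an equality up to $o(1)$ by dominated convergence. For $j\ne j'$,
$$\mathbb E\big[E_j\mathbf 1\{E_{j'}>0\}\big]\le\mathbb E\big[r_jr_{j'}\,w_{x^j}w_{x^{j'}}/w_x\big]=O(\lambda^2/R^2).$$
The lower bound in (12) gives
$$V(S)\ge V_0-O(\lambda^2)-o(1).\tag{13}$$

*A good portfolio gives a nearly consistent labeling.* Let $|S|\le k$, and let $\mu$ be the fraction of vertices with no chosen school. Pick a chosen label at each occupied vertex and any label elsewhere. Let $d$ be the fraction of edges that disagree.

An additional label $u'$ at a vertex that already has a label $u$ raises $\mathbb E_hw_x$ by at most the total variation distance between $N(u,I)$ and $N(u',I)$. Since $|u-u'|\le\sqrt2$, this is at most $2\Phi(1/\sqrt2)-1<0.6$. There are at most $\mu k$ additional labels, so $\mathbb Ew_x\le1-0.4\mu$.

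At most a $2\mu$ fraction of the edges meet an empty vertex, so
$$\mathbb E\sqrt{w_xw_{x^j}}\ge e^{-3/8}+0.09d-2\mu.$$
The last sum in (12) has expectation at most $e^{2\lambda}-1-2\lambda=O(\lambda^2)$. Together with (11) and $\lambda\le\frac1{10}$, these bounds give
$$V(S)\le V_0-0.18\lambda d-(0.4-4\lambda)\mu+O(\lambda^2)\le V_0-0.18\lambda d+O(\lambda^2).\tag{14}$$

*Concluding.* The constants in (13) and (14) are absolute. Take $\lambda$ small relative to $\delta$, and put $\varepsilon_0=\lambda\delta/100$. If the formula is satisfiable, every $(1-\varepsilon_0)$-optimal portfolio has $d<\delta/3$ once $m$ is large. If it is unsatisfiable, Lemma 7.3 gives $d\ge\delta/3$ for every portfolio.

We can compute $d$ in time polynomial in $n$, and $\log n\le\sqrt m\,\mathrm{polylog}\,m$. An algorithm as in the statement would therefore decide 3SAT in time $2^{o(m)}$. ∎

## 8 Conclusion

Any fixed share of independent noise makes nearly optimal portfolios computable in polynomial time, whatever the pattern of Gaussian correlation. The same partially correlated models are much harsher on a student who fears rejection than either classical extreme.

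Several questions remain. The exponent in Theorem 5.4 is far too large for practical use, and we have not determined its best dependence on $\rho$. Our guarantee with costs has error proportional to the outcome, which can exceed the net utility. For $\rho=1$, a quasi-polynomial approximation scheme is still possible. Finally, we do not know whether $\rho/(1+\rho)$ is the exact exponent of the price of bias for each fixed $\rho<1$.

## A Missing proofs from Section 7

*Proof of Lemma 7.2.* Dinur's theorem [Din07] turns the formula, in polynomial time, into $N\le m\,\mathrm{polylog}\,m$ binary constraints over a constant alphabet, with each variable in $O(1)$ constraints. If the formula is satisfiable, so are the constraints. Otherwise every assignment violates $\Omega(N)$ of them. By taking disjoint copies we may assume $N\ge m$.

Let $q=\Theta(\sqrt N/\log N)$ be a power of two. Split the constraints evenly into $q$ groups, and place each variable independently into one of $q$ groups. By Chernoff bounds, with high probability each variable group has size $O(N/q)$, and each pair of a constraint group and a variable group shares $O(N/q^2)$ incidences.

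Player 1 receives a constraint group and gives a satisfying assignment for each constraint in it. Player 2 receives a variable group and gives its values. They win if they match on all shared incidences. A satisfying assignment always wins. In the unsatisfiable case, any strategies mismatch on $\Omega(N)$ incidences, and so lose on $\Omega(q^2)$ pairs of questions. ∎

*Proof of Lemma 7.4.* Let $s=Rb^2+1\le\mathrm{polylog}\,n$ be the common squared length of the vectors, and let $M=\max_{y\in S}\langle(g,h),y\rangle$. Then $f(S)=\mathbb E\bar\Phi(n-M/n)$.

By (2), the ratio $\bar\Phi(n-M/n)/(\bar\Phi(n)e^M)$ is always at most $2$, and it tends to $1$ uniformly for $|M|\le\sqrt n$. Moreover,
$$\mathbb E\big[e^M;\ |M|>\sqrt n\big]\le e^{-\sqrt n}+ne^{s/2}\,\bar\Phi\big((\sqrt n-s)/\sqrt s\big)=o(e^{s/2}),$$
while $\mathbb Ee^M\ge e^{s/2}$. Thus $f(S)=(1+o(1))\bar\Phi(n)\,\mathbb Ee^M$.

Let $x$ be the sign vector of $g$, which is uniform and independent of the $|g_j|$. Then
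$$e^{M-s/2}=\prod_je^{b|g_j|-b^2/2}\cdot\max_{A\subseteq J}\ w_{x^A}\prod_{j\in A}e^{-2b|g_j|}.$$
Reweight by the first product, whose mean is $(2\Phi(b))^R$. The $|g_j|$ remain independent, now with density $\varphi(z-b)/\Phi(b)$ on $z>0$. So $L_j=2b|g_j|$ has density (10), and $\mathbb Ee^M=e^{s/2}(2\Phi(b))^RV(S)$. ∎

*Proof of Theorem 7.1(b).* We reduce from finding a $\kappa$-clique in a properly $\kappa$-colored graph. This problem is NP-hard, and under ETH it has no $g(\kappa)n^{o(\kappa)}$ algorithm [CHKX06]. Let $k=\binom\kappa2$, and assume that $\kappa$ is large and that there are at least $k$ edges.

For each color $a$, fix a cyclic permutation $\pi_a$ of the other colors. For an edge $\{x,y\}$ with colors $a,b$, create a school with vector
$$w=e_{\{a,b\}}+e_{x,b}-e_{x,\pi_a(b)}+e_{y,a}-e_{y,\pi_b(a)},$$
where the $e$'s are orthonormal. Each such vector has squared length $5$.

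For a set $S$ of $k$ edges, the integer $D(S)=|\sum_{i\in S}w_i|^2$ is at least $k$. Equality holds exactly when $S$ has one edge for each pair of colors, and each vertex has equally many chosen edges to all other colors. These conditions say that $S$ is a clique.

Give all schools value $1$ and threshold $t=\tau(1/k)$, and set $\Sigma_{ij}=\zeta\langle w_i,w_j\rangle/5$ for $i\ne j$. The instance is $\rho$-correlated whenever $0\le\zeta\le\rho$. Let $Q_S(\zeta)$ be the probability that all of $S$ rejects. Differentiating the Gaussian density gives
$$Q_S'(0)=\frac{D(S)-5k}{10}\,\varphi(t)^2\,\Phi(t)^{k-2},$$
and $\varphi(t)^2\Phi(t)^{k-2}=\Omega(k^{-2})$.

For $\zeta\le1/(2k)$, the correlation matrix on $S$ has eigenvalues in $[\frac12,\frac32]$. The second derivative of the density in $\zeta$ then has $L^1$ norm $k^{O(1)}$, so $|Q_S''|\le k^{O(1)}$.

Take $\zeta=k^{-C}\le\rho$ for a large constant $C$. Every clique then beats every other set of $k$ edges by at least $k^{-O(1)}$. Since $f$ is monotone and at most $1$, a $(1-\varepsilon)$-approximation with a suitable $\varepsilon=k^{-O(1)}$, padded to size $k$, finds a clique whenever one exists. Both claims follow. ∎
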